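# Local conserved quantities of colour-conserving chains and the Grabowski–Mathieu conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which nearest-neighbour chains conserving the number of each of $n$ colours have a nontrivial local conserved quantity. The classification covers every $n$, all Hermitian couplings and all multi-species exclusion processes. When the hopping graph is connected, such a chain either has no conserved quantity of range at least 3, or it comes from an explicit solution of the Yang–Baxter equation and has one of every range. This proves the Grabowski–Mathieu conjecture for these chains and decides the integrability of the $t$–$J$, ABC and AHR models. We also show that for general Hermitian spin chains the conjecture is false in both directions.

## 1. Introduction

### 1.1 The problem

Let $M=\operatorname{End}(\mathbb C^n)$, $h\in M\otimes M$ and $H=\sum_{j\in\mathbb Z}h_j$, where $h_j$ acts on sites $j,j+1$.

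A *local sum* is a formal sum $Q=\sum_j q_j$ with $q_j$ supported in $[j,j+k-1]$, periodic in $j$ with an arbitrary period. We expand such sums in strings of a basis of $M$ consisting of $1$ and traceless matrices, and ignore constants. The least possible $k$ is the *range*. We call $Q$ a *charge* if $[Q,H]=0$. On a ring of length greater than $2k$, an operator of range $k$ is conserved exactly when its periodic lift is a charge.

Grabowski and Mathieu [2, Conjecture 1] conjectured that an integrable chain, meaning one with an infinite family of commuting local charges, has a three-site charge. The conjecture is now usually stated as a dichotomy [5, 7]: there are charges of every range $k\ge3$ or of none, so range 3 decides integrability.

### 1.2 Previous results

Following Shiraishi [3], the dichotomy has been proved for symmetric spin-½ chains [4], for families of spin-1 chains [6, 7], and for $SU(2)$-invariant chains of any spin [5]. In the last case the integrable chains are listed only up to spin $27/2$.

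Hokkyo [8] showed, under two nondegeneracy hypotheses, that a charge of range at least 3 forces a three-site equation. Conversely, the Reshetikhin condition implies an infinite family of charges [9] and the Yang–Baxter equation [10]. The known counterexamples to the dichotomy are non-Hermitian bosonic chains [11] (see the survey in [7]). They have infinite local dimension, and they do have a charge of range 3.

For colour-conserving chains, the known classifications assume a Yang–Baxter or boost structure. Constant solutions are classified in [1, 12], and three-colour models with spectral parameter in [13]. Cantini [14] found the hierarchical totally asymmetric exclusion processes that fit an ansatz for the $R$-matrix, and left open whether generic rates are integrable by other means.

### 1.3 Results

Let $n\ge2$. Call $h$ *colour-conserving* if
$$h|ab\rangle=V_{ab}|ab\rangle+t_{ab}|ba\rangle,\qquad t_{aa}=0 .$$
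Write $a\to b$, and call this an *edge*, if $t_{ab}\ne0$. We assume that the underlying undirected *hopping graph* is connected. Otherwise the projector onto a component is conserved at every site, and products of these projectors give charges of all ranges.

We treat two classes.

- **Two-way:** $V,t$ are complex, and $a\to b$ implies $b\to a$. This includes every Hermitian $h$.
- **Markov:** $V_{ab}=-t_{ab}\ge0$. Then $-H$ generates the exclusion process in which $ab$ becomes $ba$ at rate $V_{ab}$.

Replacing $V_{ab}$ by $V_{ab}+\mu_a+\nu_b$ only adds chemical potentials to $H$. We call the two densities *equivalent*.

**Hecke type.** The colours are partitioned into classes $C_1,\dots,C_p$ with $p\geq 2$. There are signs $\epsilon_i$ and numbers $\Delta,\delta$ with $\Delta^2\neq\delta^2$ such that, for $a\in C_i$ and $b\in C_j$,
$$\begin{aligned}
&t_{ab}=0, && V_{ab}=\epsilon_i\Delta &&(i=j),\\
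&t_{ab}t_{ba}=\Delta^2-\delta^2, && V_{ab}=\delta\operatorname{sgn}(j-i)&&(i\ne j).
\end{aligned}$$

**Additive type.** The density is Markov, no pair has both $a\to b$ and $b\to a$, and there are numbers $x_a,y_a$ such that
$$V_{ab}=x_a-y_b\quad\text{whenever } a\to b,\ \text{ or } a\to c\to b\text{ for some }c.$$

**Theorem 1.** *Let $h$ be colour-conserving with connected hopping graph, and either two-way or Markov. The following are equivalent.*

1. *$H$ has a charge of some range $k\ge3$.*
2. *$H$ has mutually commuting charges of all ranges $k\ge2$.*
3. *$h$ is equivalent to $\partial_u\check R(u,0)|_{u=0}$, where $\check R$ is colour-conserving and analytic near $(0,0)$, $\check R(u,u)=1$, and*
$$\check R_1(u_2,u_3)\check R_2(u_1,u_3)\check R_1(u_1,u_2)=\check R_2(u_1,u_2)\check R_1(u_1,u_3)\check R_2(u_2,u_3).\tag{YB}$$
4. *$h$ is equivalent to a density of Hecke type, or is of additive type.*

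*A Markov density is equivalent to one of Hecke type exactly when the colours split into ordered classes with no exchange inside a class, $V_{ab}=\kappa_+>0$ when the class of $a$ precedes that of $b$, and $V_{ab}=\kappa_->0$ when it follows.*

The Hecke chains are the graded, twisted Perk–Schultz chains [15] with Maassarani's multiplicities [16]. The additive family contains Cantini's processes, in which $V_{ab}=x_a-y_b$ for all $a<b$. It is strictly larger (§7), and its general form appears to be new. The main new assertion is that no other chain has even one charge of range at least 3.

**Corollary 2.** *(a) Consider the $t$–$J$ chain with hopping $t\ne0$ and interaction $J(\mathbf S_j\cdot\mathbf S_{j+1}-\frac14n_jn_{j+1})+Un_jn_{j+1}$. It has a fermion-even charge of range at least 3 if and only if $J=0$, or $J=\pm2t$ and $U\in\{0,J\}$.*

*(b) The ABC model with $q\ne1$ and the AHR model with $q>0$ have no charge of range at least 3.*

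*(c) Suppose $V_{ab}>0$ for $a<b$ and all other rates vanish. There is a charge of range at least 3 if and only if the rates have Cantini's form.*

The next result settles the conjecture as originally stated. Injectivity is Hokkyo's first nondegeneracy hypothesis, recalled in §2.

**Theorem 3.** *There are Hermitian, translation-invariant, nearest-neighbour chains of finite local dimension with the following properties.*

*(a) An injective chain with $n=8$ has commuting charges of every even range but no charge of range 3. Moreover, every charge whose terms act on at most three sites, adjacent or not, has range at most 2.*

*(b) Another chain has a charge of range 3 and none of larger range.*

### 1.4 Method

We use the idea by which Avan, Billaud and Rollet [1] classified zero-weight dynamical $R$-matrices without a Hecke assumption. Colour conservation turns a three-site equation into scalar equations on triples of colours, with no summation. Vanishing of the hopping coefficients is then an equivalence relation. The invariants of the $2\times2$ blocks are the same for all pairs of classes, and each class carries a sign. The Hecke relation comes out as a consequence.

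We apply this scheme to the obstruction to a single conservation law, in place of the Yang–Baxter equation. Sections 2–4 derive the obstruction, §5 solves it, and §6 constructs the $R$-matrices.

Lemma 5 and the reduction in Proposition 8 are due in substance to Hokkyo [8]. We give short proofs because we also need them where his second hypothesis fails.

## 2. Symbols

Put $\bar M=M/\mathbb C1$ and $\mathcal S_k=\bar M\otimes M^{\otimes(k-2)}\otimes\bar M$. We call tensor factors *legs*. If $Q=\sum q_j$ has range at most $k$, the images $\bar q_j\in\mathcal S_k$ are its *symbols*. They depend only on $Q$, and they all vanish exactly when the range is less than $k$.

For $X\in\bar M$ define
$$\ell X=[h,1\otimes X]\in\bar M\otimes M,\qquad rX=[X\otimes1,h]\in M\otimes\bar M .$$
These maps depend only on $\bar h\in\mathcal S_2$. Applying $\ell$ to the first leg and $r$ to the last gives commuting maps $\mathcal S_k\to\mathcal S_{k+1}$. Call $h$ *injective* if $\ell$ and $r$ are injective.

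**Lemma 4.** *Let $\ell:P\to P\otimes M$ and $r:P'\to M\otimes P'$ be any injective linear maps. Put $\mathcal S_k=P\otimes M^{\otimes(k-2)}\otimes P'$, and let $k\ge3$.*

*(a) If $U,U'\in\mathcal S_k$ and $rU=\ell U'$, then $U=\ell Y$ and $U'=rY$ for some $Y\in\mathcal S_{k-1}$.*

*(b) If $Z\in\mathcal S_k$ and $rZ\in(r-\ell)\mathcal S_k$, then $Z\in(r-\ell)\mathcal S_{k-1}$.*

*Proof.* (a) In $\mathcal S_{k+1}$ the first two legs are disjoint from the last two. Hence
$$r\mathcal S_k\cap\ell\mathcal S_k=\ell P\otimes M^{\otimes(k-3)}\otimes rP'=\ell r\,\mathcal S_{k-1}.$$
Write $rU=\ell U'=\ell rY$ and use injectivity.

(b) If $rZ=(r-\ell)U$, then $r(U-Z)=\ell U$. By (a), $U-Z=\ell Y$ and $U=rY$. ∎

Let $\mathcal L,\mathcal R\subset\bar M$ be the smallest subspaces with $\bar h\in\mathcal L\otimes\mathcal R$.

**Lemma 5.** *Let $h$ be injective and let $Q$ be a charge of range $k\ge2$. Up to a shift of $j$, its symbols are $r^{k-2}\xi_j$, where*
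$$\xi_j=(1\otimes\varphi_j)\bar h=(\psi_j\otimes1)\bar h$$
*for linear maps $\varphi_j:\mathcal R\to\mathcal R$ and $\psi_j:\mathcal L\to\mathcal L$ satisfying*
$$[\varphi_jR,L]=[R,\psi_{j+1}L]\qquad(R\in\mathcal R,\ L\in\mathcal L).\tag{1}$$

*Proof.* The part of $[Q,H]$ of range $k+1$ gives $r\bar q_j=\ell\bar q_{j+1}$. If $k\ge3$, Lemma 4(a) gives $\bar q_j=\ell Y_j$ and $\bar q_{j+1}=rY_j$. Thus $rY_j=\ell Y_{j+1}$, the same relation in one lower degree. By induction we reach $\xi_j\in\mathcal S_2$ with $r\xi_j=\ell\xi_{j+1}$.

The right side has first leg in $\mathcal L$, so injectivity of $r$ gives $\xi_j\in\mathcal L\otimes\bar M$. Similarly $\xi_{j+1}\in\bar M\otimes\mathcal R$. So every $\xi_j$ lies in $\mathcal L\otimes\mathcal R$, which defines $\varphi_j$ and $\psi_j$.

Write $\bar h=\sum L_\alpha\otimes R_\alpha$ with bases of $\mathcal L$ and $\mathcal R$. Comparing the coefficients of $L_\alpha\otimes(\cdot)\otimes R_\beta$ in $r\xi_j=\ell\xi_{j+1}$ gives (1). ∎

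## 3. The leading term of a charge

In §§3–6, $h$ is as in Theorem 1. In matrix units,
$$\bar h=\sum_{a\to b}t_{ab}E_{ba}\otimes E_{ab}+\bar V .$$
So $\mathcal R$ is spanned by the $E_{ab}$ with $a\to b$ and by the differences of rows of $V$, regarded as diagonal matrices. Likewise $\mathcal L$ is spanned by the $E_{ba}$ with $a\to b$ and by the differences of columns.

**Lemma 6.** *$h$ is injective.*

*Proof.* If $\ell X=0$, then $X$ commutes with $\mathcal R$. The relation $[X,E_{ab}]=0$ says that $X_{aa}=X_{bb}$, and that column $a$ and row $b$ of $X$ vanish off the diagonal. By connectivity the diagonal of $X$ is constant.

An off-diagonal entry $X_{cd}$ can be nonzero only if $c$ has no incoming edge and $d$ has no outgoing edge. This is impossible in the two-way case. In the Markov case, choose an edge $a\to d$. The difference of rows $a$ and $d$ of $V$ is $0$ at $c$ and $V_{ad}>0$ at $d$. Since $X$ commutes with it, $X_{cd}=0$.

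Reflection of the chain preserves both classes and gives the claim for $r$. ∎

Call $h$ *exceptional* if it is two-way, $\bar V=0$, and the hopping graph is bipartite with parts $A,B$. In this case we may take $h=T^++T^-$, where $T^+$ contains the edges from $A$ to $B$ and $T^-$ the others.

**Lemma 7.** *Let $n\ge3$. In Lemma 5, $\xi_j$ is independent of $j$. It is a multiple of $\bar h$ unless $h$ is exceptional, in which case it is $\alpha T^++\beta T^-$.*

*Proof.* *Step 1: the terms of $\xi_j$.* Suppose $\varphi_jR$ has coefficient $\lambda$ on $E_{cd}$, where $c\to d$. Take $L=E_{dc}$ in (1). The diagonal part of the left side is $\lambda(E_{cc}-E_{dd})$. That of the right side is zero if $R$ is diagonal, and is a multiple of $E_{aa}-E_{bb}$ if $R=E_{ab}$.

Thus $\varphi_j$ preserves diagonal matrices, and by symmetry so does $\psi_j$. So $\xi_j$ has no term with exactly one diagonal leg. It follows that $\varphi_jE_{ab}$ lies in the span of $E_{ab}$ and $E_{ba}$, and likewise for $\psi_j$.

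Suppose $E_{ba}\otimes E_{ba}$ occurs in $\xi_j$. Then $a\rightleftarrows b$, and both $\varphi_jE_{ab}$ and $\psi_jE_{ab}$ have a nonzero coefficient on $E_{ba}$. Some third colour $z$ is adjacent to $a$ or to $b$. Accordingly $Z=E_{az}$ or $Z=E_{zb}$ lies in $\mathcal L\cup\mathcal R$.

By (1), $[\varphi_jE_{ab},Z]$ or $[\psi_jE_{ab},Z]$ lies in $[E_{ab},M]$. But this commutator has a nonzero entry at $(b,z)$ or $(z,a)$, whereas elements of $[E_{ab},M]$ vanish outside row $a$ and column $b$. This is a contradiction. Hence
$$\xi_j=\sum_{e=(a\to b)}\lambda_j(e)\,t_{ab}E_{ba}\otimes E_{ab}+\bar X_j,\qquad X_j\text{ diagonal}.$$

*Step 2: relations between edges.* Let $e=(a\to b)$ and $f=(c\to d)$. If $a=c$ or $b=d$, then $[E_{ab},E_{dc}]\ne0$, and (1) gives $\lambda_j(e)=\lambda_{j+1}(f)$. So $\lambda_j=\lambda$ is independent of $j$, and it agrees on edges with a common tail or a common head.

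For a diagonal two-site operator put $X[e,f]=X_{ac}-X_{ad}-X_{bc}+X_{bd}$. By connectivity these numbers determine $\bar X$. Taking one of $R,L$ diagonal in (1) gives
$$X_j[e,f]=\lambda(f)V[e,f]=\lambda(e)V[e,f].\tag{2}$$
In particular $\xi_j=\lambda\bar h$ if $\lambda$ is constant.

*Step 3: the Markov case.* It remains to compare consecutive edges $e=(a\to b)$ and $f=(b\to d)$. Here $V[e,f]=V_{ab}+V_{bd}-V_{ad}$. If this is nonzero, (2) gives $\lambda(e)=\lambda(f)$. If it is zero, then $a\to d$ is an edge sharing its tail with $e$ and its head with $f$. So $\lambda$ is constant.

*Step 4: the two-way case.* The value $\lambda(a\to b)$ depends only on $a$, and it is the same for two colours with a common neighbour. So $\lambda$ is constant unless the graph is bipartite and $\lambda$ takes different values on the two directions.

In that case, reversing $f$ changes the signs of $X_j[e,f]$ and $V[e,f]$, and changes the value of $\lambda(f)$. So (2) forces $\bar V=\bar X_j=0$. ∎

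These symbols are invariant under translations and under conjugation by a diagonal unitary applied at every site. By averaging, we may assume that $Q$ is translation-invariant and conserves colours. It is then a charge for every density equivalent to $h$.

## 4. Reduction to three sites

Let $n\ge3$, let $Q$ be a charge of range $k\ge3$, and put $m=k-1$. Define
$$D'=[[h_1,h_2],h_1],\qquad D''=[[h_1,h_2],h_2],\qquad D=D'+D''.$$

**Proposition 8.** *If $h$ is not exceptional, there is a colour-conserving two-site operator $g$ such that*
$$F:=D+[g_1,h_2]-[h_1,g_2]\ \in\ M\otimes M\otimes1+1\otimes M\otimes M.\tag{3}$$

*Proof.* Let $N=[\cdots[[h_1,h_2],h_3],\dots,h_m]$. Since $h_i$ and $h_j$ commute for $|i-j|>1$, $N$ does not depend on the bracketing. By Lemma 7 we may take $Q$ to be the sum of the translates of $N+q'$, with $q'$ supported on $k-1$ sites.

In $[Q,H]$, the commutators of $N$ with the two overhanging bonds cancel exactly between neighbouring translates. The remaining symbol in $\mathcal S_k$ is
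$$\sum_{i=1}^m[N,h_i]+(r-\ell)\bar q'=0.\tag{4}$$

Applying $[\,\cdot\,,h_2]$ twice to $[h_1,h_3]=0$ gives
$$[[[h_1,h_2],h_3],h_2]=\tfrac12[[[h_1,h_2],h_2],h_3]+\tfrac12[h_1,[[h_2,h_3],h_2]].$$
Hence
$$[N,h_i]=\begin{cases}r^{m-2}D'&i=1,\\ \tfrac12\ell^{i-2}r^{m-i-1}(rD''+\ell D')&1<i<m,\\ \ell^{m-2}D''&i=m.\end{cases}\tag{5}$$

Modulo $(r-\ell)\mathcal S_{k-1}$ we may replace $\ell$ by $r$. So (4) gives $\frac m2r^{m-2}\bar D\in(r-\ell)\mathcal S_{k-1}$. Repeated use of Lemma 4(b) gives $\bar D=-(r-\ell)\bar g$ for some $\bar g\in\mathcal S_2$, which is (3). Averaging over diagonal unitaries makes $g$ colour-conserving. ∎

From now on put $\tau_{ab}=t_{ab}t_{ba}$.

**Proposition 9.** *If $h$ is exceptional, it is equivalent to a density of Hecke type.*

*Proof.* Let $\mathfrak n_+$ be spanned by all $E_{ab}$ with $a\in A$, $b\in B$, and let $\mathfrak n_-$ be its transpose. Then $T^\pm\in\mathfrak n_\mp\otimes\mathfrak n_\pm$ and $\mathfrak n_\pm^2=0$. So $T_i^+$ commutes with $T^-_j$ for $i\neq j$. Also, the operators $D',D''$ built from $T^+$ alone, or from $T^-$ alone, vanish.

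Let $N^\pm$ be the nested commutators built from $T^\pm$. By Lemma 7, (4) holds with $N=\alpha N^++\beta N^-$. We may assume $\alpha\ne0$. By (5), $[N^\pm,T_i^\pm]=0$. The commutator $[N^\pm,T_i^\mp]$ is obtained from $N^\pm$ by replacing $T_i^\pm$ with $\pm z_i$, where $z=[T^+,T^-]$ is diagonal.

Let $\mathcal S_k^+$ be the quotient of $\mathcal S_k$ in which the first leg is taken modulo $\mathfrak n_+$ and the last modulo $\mathfrak n_-$. On these quotients $\ell,r$ induce the maps $\ell_+,r_+$ defined by $T^+$. The proof of Lemma 6 shows that the commutant of the right legs of $T^+$ is $\mathbb C1+\mathfrak n_+$, and that of its left legs is $\mathbb C1+\mathfrak n_-$. So $\ell_+$ and $r_+$ are injective.

Since $m\ge2$, each $[N^-,T_i^+]$ has first leg in $\mathfrak n_+$ or last leg in $\mathfrak n_-$, and so vanishes in the quotient. Thus (4) becomes
$$\alpha\sum_{i=1}^m\ell_+^{i-1}r_+^{m-i}\bar z\in(r_+-\ell_+)\mathcal S^+_{k-1}.$$
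As before, Lemma 4(b) gives $r_+\bar z=(r_+-\ell_+)Y$ with $Y\in\mathcal S_2^+$.

Let $\pi,\pi'$ project the first and last leg, respectively, onto diagonal matrices. Then $\pi\ell_+=0=\pi'r_+$. Applying $\pi'$ to the last equation gives $\pi'Y=0$, and applying $\pi$ gives $\bar z=\pi Y$. Hence $\bar z=\pi'\bar z=0$, which means $z_{cd}=\mu_c+\nu_d$.

Now $z$ vanishes on $A\times A$ and on $B\times B$, so $\mu$ and $\nu$ are constant on each part. Therefore $\tau_{ab}=-z_{ab}$ is a nonzero constant $\tau$ on $A\times B$. This is Hecke type with two classes, $\Delta=0$ and $\delta^2=-\tau$, because for two classes the term $\delta\operatorname{sgn}(j-i)$ is equivalent to zero. ∎

## 5. Solving the three-site equation

We prove (1)⇒(4) of Theorem 1.

For $n=2$, statement (4) always holds. A two-way density is equivalent to one of Hecke type with $\epsilon_1=\epsilon_2=1$, $2\Delta=V_{11}+V_{22}-V_{12}-V_{21}$ and $\delta^2=\Delta^2-\tau_{12}$. A one-way Markov density is additive.

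So let $n\ge3$. By Propositions 8 and 9, it suffices to solve equation (3).

### 5.1 Equations on triples

Write $g|ab\rangle=W_{ab}|ab\rangle+g_{ab}|ba\rangle$ with $g_{aa}=0$, and put
$$S_{ab}=V_{ab}+V_{ba},\qquad\Phi_{abc}=V_{ab}+V_{bc}-V_{ac}.$$
Then $h^2|ab\rangle=(V_{ab}^2+\tau_{ab})|ab\rangle+t_{ab}S_{ab}|ba\rangle$, and
$$F=2h_1h_2h_1-2h_2h_1h_2-(h^2-g)_1h_2-h_2(h^2+g)_1+(h^2+g)_2h_1+h_1(h^2-g)_2 .$$
Equal colours are never exchanged, so the initial and final words determine the permutation. The formulas below therefore allow repeated colours.

The amplitude of the full reversal is zero. The two cyclic permutations have amplitudes
$$\begin{aligned}
\langle bca|F|abc\rangle&=t_{ab}(t_{ac}S_{ac}+g_{ac})-t_{ac}(t_{ab}S_{ab}+g_{ab})&&(a\ne b,c),\\
\langle cab|F|abc\rangle&=t_{ac}(t_{bc}S_{bc}-g_{bc})-t_{bc}(t_{ac}S_{ac}-g_{ac})&&(c\ne a,b).
\end{aligned}\tag{6}$$
These permutations change both end sites, so the amplitudes vanish by (3). Thus there are numbers $\rho_a,\sigma_b$ with $S_{ab}+g_{ab}/t_{ab}=2\rho_a$ and $S_{ab}-g_{ab}/t_{ab}=2\sigma_b$ on every edge. In particular
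$$S_{ab}=\rho_a+\sigma_b\qquad(a\to b).\tag{E0}$$

For $a\to b$, the six terms of $F$ give
$$\begin{aligned}
\langle bac|F|abc\rangle/t_{ab}={}&2(V_{ac}V_{ba}+V_{ab}V_{bc})-2V_{ac}V_{bc}-2\sigma_bV_{bc}-2\rho_aV_{ac}\\
&+(V_{ac}^2+\tau_{ac}+W_{ac})+(V_{bc}^2+\tau_{bc}-W_{bc}).
\end{aligned}$$
Complete the square using (E0). The same computation for the second bond and for the diagonal gives
$$\begin{aligned}
\langle bac|F|abc\rangle&=t_{ab}\big[(\Phi_{abc}-\sigma_b)^2-(V_{ab}-\sigma_b)^2+\tau_{ac}+\tau_{bc}+W_{ac}-W_{bc}\big],\\
\langle cba|F|cab\rangle&=-t_{ab}\big[(\Phi_{cab}-\rho_a)^2-(V_{ab}-\rho_a)^2+\tau_{ac}+\tau_{bc}+W_{ca}-W_{cb}\big],\\
\langle abc|F|abc\rangle&=2\big[(\tau_{bc}-\tau_{ab})\Phi_{abc}+\tau_{ab}V_{ab}-\tau_{bc}V_{bc}\big].
\end{aligned}\tag{7}$$
The last line holds for all $a,b,c$. By (3), for each edge $a\to b$ the following two expressions are independent of $c$:
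$$(\Phi_{abc}-\sigma_b)^2+\tau_{ac}+\tau_{bc}+W_{ac}-W_{bc},\tag{E1}$$
$$(\Phi_{cab}-\rho_a)^2+\tau_{ac}+\tau_{bc}+W_{ca}-W_{cb}.\tag{E2}$$

We apply Proposition 8 to a representative with $V_{aa}=0$ for all $a$. A Markov density already has this property. Then $\Phi_{abb}=\Phi_{bbc}=0$.

For fixed $b$, (3) says that $(\tau_{bc}-\tau_{ab})\Phi_{abc}$ is a function of $a$ plus a function of $c$. It vanishes for $a=b$ and for $c=b$. Hence
$$(\tau_{ab}-\tau_{bc})\Phi_{abc}=0\qquad\text{for all }a,b,c.\tag{E3}$$

### 5.2 Some $\tau_{ab}$ is nonzero

Let $\tau_{ab}\ne0$ and put $s_b=\rho_b+\sigma_b$. Since $\Phi_{abc}+\Phi_{bac}=S_{ab}$, we have $\Phi_{bac}-\sigma_a=\rho_b-\Phi_{abc}$. Add (E1) for $a\to b$ and for $b\to a$, and compare with $c=b$. The unknown $W$ cancels, leaving
$$\Phi_{abc}(\Phi_{abc}-s_b)=\tau_{ab}-\tau_{ac}-\tau_{bc}.\tag{8}$$

**Classes.** Suppose $\tau_{bc}\ne\tau_{ab}$. By (E3) and (8), $\tau_{ab}=\tau_{ac}+\tau_{bc}$. If $\tau_{bc}\ne0$, we may exchange $a$ and $c$ to get $\tau_{bc}=\tau_{ac}+\tau_{ab}$. Subtracting gives $\tau_{ab}=\tau_{bc}$, a contradiction. So $\tau_{bc}=0$ and $\tau_{ac}=\tau_{ab}$.

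Thus, for every $c$, each of $\tau_{ac},\tau_{bc}$ is $0$ or $\tau_{ab}$, and they are not both $0$. It follows that
$$a\sim b\iff\tau_{ab}=0$$
is an equivalence relation, and that $\tau_{ab}$ has one value $\tau\ne0$ on all inequivalent pairs.

If $b\sim c$ and $a\not\sim b$, then (E3) gives $\Phi_{abc}=\Phi_{cba}=0$. That is,
$$V_{bc}=V_{ac}-V_{ab},\qquad V_{cb}=V_{ca}-V_{ba}.\tag{9}$$
The first identity, and the same identity with $b,c$ exchanged, give $S_{bc}=0$. In the Markov case this forces $t_{bc}=t_{cb}=0$. In the two-way case that holds by definition.

By the first identity, adding a suitable $\mu_b-\mu_c$ to $V_{bc}$ makes $V$ vanish inside every class. This changes neither $S$ nor $\Phi$. Then (9) shows that $V_{ab}$ depends only on the classes of $a$ and $b$. We now work with one representative of each class.

**Signs.** For $a\ne b$, (E0) gives $S_{ab}=(s_a+s_b)/2$. Equation (8) with $c=a$ reads $S_{ab}(S_{ab}-s_b)=0$. Hence $s_a^2=s_b^2$, and we may write $s_a=-2\epsilon_a\Delta$.

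Put $V'_{ab}=V_{ab}-(s_a+s_b)/4$. Then $V'_{aa}=\epsilon_a\Delta$, and $V'_{ab}=-V'_{ba}$ for $a\ne b$. For distinct $a,b,c$,
$$\omega_{abc}:=V'_{ab}+V'_{bc}+V'_{ca}=\Phi_{abc}-s_b/2 .$$
So (8) becomes $\omega_{abc}^2=\delta^2$, where $\delta^2:=\Delta^2-\tau$.

**Order.** Fix a representative $o$. By adding a term $\mu_a-\mu_b$, arrange $V'_{oa}=\delta$ for all $a\ne o$. Then $V'_{ab}=\omega_{oab}=\pm\delta$ for the other pairs.

If $\delta\ne0$, write $a<b$ when $V'_{ab}=\delta$. A 3-cycle would give $\omega_{abc}=3\delta$, so this is a total order. If $\delta=0$, take any order. In both cases we have reached Hecke type.

**Markov form.** For a Markov density, the rates already vanish inside classes and depend only on the classes. Since $S_{ab}>0$ for $a\not\sim b$, we get $S_{ab}=s_a=s_b=:s$.

So $V_{ab},V_{ba}$ are the two roots $\kappa_\pm$ of $X^2-sX+\tau$. By (8), $\Phi_{abc}$ is also a root when $a,b,c$ lie in three classes. A cycle $V_{ab}=V_{bc}=V_{ca}=\kappa_+$ gives $\Phi_{abc}=2\kappa_+-\kappa_-$, which forces $\kappa_+=\kappa_-$. So the classes can be ordered as stated in Theorem 1.

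Conversely, subtracting $(\kappa_++\kappa_-)/2$ from such a $V$ gives Hecke type.

### 5.3 All $\tau_{ab}$ vanish

Here $h$ is Markov. Put $x_a=\rho_a$ and $y_b=-\sigma_b$. By (E0), $V_{ab}=x_a-y_b$ on edges.

Let $a\to b\to d$ and $\Phi=\Phi_{abd}$. Use (E1) for $a\to b$ at $c=d$ and $c=b$, and (E2) for $b\to d$ at $c=a$ and $c=b$:
$$\begin{aligned}
(\Phi-\sigma_b)^2+W_{ad}-W_{bd}&=\sigma_b^2+W_{ab}-W_{bb},\\
(\Phi-\rho_b)^2+W_{ab}-W_{ad}&=\rho_b^2+W_{bb}-W_{bd}.
\end{aligned}$$
Adding gives $\Phi(\Phi-\rho_b-\sigma_b)=0$. By (E0) this is
$$\Phi\,(x_a-y_d-V_{ad})=0 .$$
If $a\to d$, we already know that $V_{ad}=x_a-y_d$. Otherwise $\Phi=V_{ab}+V_{bd}>0$, and the same conclusion follows. So $h$ is additive. This proves (1)⇒(4).

## 6. The $R$-matrices

We prove (4)⇒(3)⇒(2) of Theorem 1. The implication (2)⇒(1) is trivial.

### 6.1 Hecke type

Here $h^2=\Delta^2$. Put $\tau=\Delta^2-\delta^2$, and use (6) and (7) with $g=0$ and $\rho=\sigma=0$. The amplitudes (6) vanish.

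For $a\not\sim b$, both $\Phi_{abc}^2$ and $\Phi_{cab}^2$ equal $\Delta^2$ if $c$ is equivalent to $a$ or $b$, and equal $\delta^2$ otherwise. So the first two brackets in (7) equal $2\tau$. Also $\Phi_{abc}=V_{bb}$ whenever $a\sim b$ or $b\sim c$. So the last line of (7) equals $2\tau(V_{ab}-V_{bc})$.

Hence $D=2\tau(h_1-h_2)$, which means
$$h_1h_2h_1-h_2h_1h_2=-\delta^2(h_1-h_2).$$
It follows that
$$(1+\alpha h_1)(1+\beta h_2)(1+\gamma h_1)-(1+\gamma h_2)(1+\beta h_1)(1+\alpha h_2)=(\alpha+\gamma-\beta-\delta^2\alpha\beta\gamma)(h_1-h_2).$$
By the addition formula for $\tanh$, the usual Baxterisation
$$\check R(u,v)=1+\delta^{-1}\tanh(\delta(u-v))\,h$$
solves (YB). For $\delta=0$ it is read as $1+(u-v)h$.

### 6.2 Additive type

We extend Cantini's solution [14]. Put $f_{ab}(u)=(1+x_au)/(1+y_bu)$ if $a\to b$, and $f_{ab}=1$ otherwise. Define
$$\check R(u,v)|ab\rangle=w_{ab}|ab\rangle+\bar w_{ab}|ba\rangle,\qquad w_{ab}=\frac{f_{ab}(u)}{f_{ab}(v)},\qquad \bar w_{ab}=1-w_{ab}=\frac{-V_{ab}(u-v)}{(1+y_bu)(1+x_av)} .$$
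Then $\check R(u,u)=1$ and $\partial_u\check R(0,0)=h$. Superscripts $ij$ will denote the arguments $(u_i,u_j)$.

Apply both sides of (YB) to $|abc\rangle$ and compare the weights of the six permutations. No exchange can be undone, because no pair hops both ways.

- For $abc$, both weights are $w^{13}_{ab}w^{13}_{bc}$.
- For $cba$, both are $\bar w^{12}_{ab}\bar w^{13}_{ac}\bar w^{23}_{bc}$.
- For $bca$, we need $\bar w^{12}_{ab}\bar w^{13}_{ac}=\bar w^{13}_{ab}\bar w^{12}_{ac}$, which follows from the formula for $\bar w$.
- For $cab$, we need $\bar w^{13}_{bc}\bar w^{23}_{ac}=\bar w^{23}_{bc}\bar w^{13}_{ac}$, which follows in the same way.

For $bac$ we may assume $a\to b$, and we need
$$\bar w^{12}_{ab}w^{13}_{ac}+w^{12}_{ab}w^{13}_{bc}\bar w^{23}_{ab}=w^{23}_{bc}\bar w^{13}_{ab}w^{12}_{ac}.$$
Put $\eta=1/f_{ab}$ and $\chi=f_{bc}/f_{ac}$, with subscript $i$ for the value at $u_i$. Dividing by $w^{12}_{ac}w^{23}_{bc}$ and multiplying by $\eta_1\chi_2$ turns the equation into
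$$(\eta_1-\eta_2)\chi_3+(\eta_2-\eta_3)\chi_1+(\eta_3-\eta_1)\chi_2=0 .$$
This holds if $1,\eta,\chi$ are linearly dependent.

If $b\not\to c$, then $\chi$ is $1$ or $(1+y_cu)/(1+x_au)$. If $b\to c$, additivity gives $f_{ac}=(1+x_au)/(1+y_cu)$ even when $V_{ac}=0$, so $\chi=(1+x_bu)/(1+x_au)$. In every case $1,\eta,\chi$ lie in the two-dimensional space of functions $(\alpha+\beta u)/(1+x_au)$.

The six weights sum to 1 on each side, so they also agree for $acb$. This proves (YB).

### 6.3 The charges

By the standard transfer-matrix argument [17], a solution of (YB) with $\check R(u,u)=1$ yields mutually commuting local charges. With $R_j=\check R_j(u,0)$, they are the Taylor coefficients of the logarithmic derivative of the transfer matrix,
$$\sum_j\operatorname{Ad}(\cdots R_{j+2}R_{j+1})\big((\partial_uR_j)R_j^{-1}\big).$$
The constant term is $H$, up to chemical potentials. All the coefficients conserve colours, so they commute with these potentials.

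The coefficient of $u^{k-2}$ has range at most $k$ and symbol $\pm r^{k-2}\bar h$. This symbol is nonzero by Lemma 6. Theorem 1 is proved. ∎

## 7. Applications

*Proof of Corollary 2.* (a) The Jordan–Wigner transformation preserves the ranges of even operators. It gives a chain with colours $0,\uparrow,\downarrow$, symmetric $t$ and $V$, and nonzero entries
$$t_{0\sigma}=-t,\qquad t_{\uparrow\downarrow}=J/2,\qquad V_{\sigma\sigma}=U,\qquad V_{\uparrow\downarrow}=U-J/2 .$$
If $J=0$, it is equivalent to Hecke type with classes $\{0\}$ and $\{\uparrow,\downarrow\}$.

If $J\neq0$, there are three classes, so Hecke type requires $J^2/4=t^2$. The cyclic sum of $V_{ab}-V_{ba}$ is invariant under equivalence and vanishes here, so $\delta=0$ and $\Delta^2=t^2$. The remaining conditions are $V_{aa}+V_{bb}-S_{ab}=(\epsilon_a+\epsilon_b)\Delta$ for $a\neq b$. They read
$$J=(\epsilon_\uparrow+\epsilon_\downarrow)\Delta,\qquad U=(\epsilon_\sigma+\epsilon_0)\Delta,$$
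and are solvable exactly when $U\in\{0,J\}$. The charges of §6.3 conserve colours, so they are even. These are the known Bethe-ansatz points [18].

(b) In the ABC model [19], $V_{AB}=V_{BC}=V_{CA}=q$ and the reverse rates are 1. For $q>0$, $q\ne1$, this orientation is cyclic, so it is not of the ordered form in Theorem 1. For $q=0$, additivity would give $x_a=y_c$, and hence $V_{ab}=y_c-y_b$, along each path $a\to b\to c$. The three positive rates would then sum to zero.

The AHR model [20] has the one-way moves $+0\to0+$ and $0-\to-0$. It also has the exchange $+-\rightleftarrows-+$ with rates $1$ and $q$. For $q>0$ it contains both one-way and two-way pairs, which neither type allows.

(c) This is the definition of additive type for these rates. ∎

**An additive process outside Cantini's family.** Let species $a$ overtake only species $a+1$, at an arbitrary positive rate. Choose $y_{a+2}=y_{a+1}+V_{a,a+1}$ and $x_a=y_{a+2}$. This shows that the process is additive, hence integrable. For $n\ge4$ the additive equations force $x_1-y_4=-V_{23}\ne0=V_{14}$, so the rates do not have Cantini's form.

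## 8. Proof of Theorem 3

### 8.1 An integrable chain with no charge of range 3

Each site carries three qubits, labelled by $i\in\mathbb Z_3$, with Pauli matrices $X^i,Y^i,Z^i$. Put
$$h=X^0\otimes X^1+\sum_{i\in\mathbb Z_3}\big(X^i\otimes X^{i+1}+Y^i\otimes Y^{i+1}\big).$$
Here $\mathcal L=\mathcal R=\operatorname{span}\{X^i,Y^i\}$ generates $M$, so $h$ is injective.

The qubits $(i,j)$ with $i-j$ fixed form a helical *strand*. With a suitable coordinate $v$, each of the three strands is the XY chain
$$\sum_v(a_vX_vX_{v+1}+Y_vY_{v+1}),$$
where $a_v=2$ for $v\equiv0\pmod3$ and $a_v=1$ otherwise.

After a Jordan–Wigner transformation and a choice of signs, a strand splits into two Majorana chains,
$$\mathrm i\sum_v(c_v\gamma_v\gamma_{v+1}+c'_v\gamma'_v\gamma'_{v+1}).$$
Here $c_v=2$ for $v\equiv0\pmod 6$, $c'_v=2$ for $v\equiv3\pmod6$, and all other couplings are 1.

Let $C,C'$ be the antisymmetric tridiagonal matrices with superdiagonals $c,c'$. Quadratic charges correspond to periodic antisymmetric band matrices commuting with $C\oplus C'$. A matrix whose outermost nonzero diagonal is at distance $d$ gives range $d+1$. So the odd powers of $C\oplus C'$, summed over the strands, give commuting translation-invariant charges of all even ranges.

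**Reduction to quadratic charges.** Suppose $Q$ is a charge of range 3. In (1), take $R$ on qubit $i$ and $L$ on qubit $i'\ne i$. The two sides are multiples of $Z^{i'}$ and $Z^i$, so both vanish. Thus $\varphi_jR$ lies on qubit $i$.

Consequently the symbols $r\xi_j$ are combinations of single-strand strings $P\otimes Z\otimes P'$ with $P,P'\in\{X,Y\}$. These strings are quadratic in the fermions.

The commutator with a Pauli term of $H$ either kills a Pauli string or pairs it with another one. It preserves the span of the single-strand quadratic strings, and therefore also the span of the other strings. So some strand has a quadratic charge of range 3.

**There is no such charge.** Let $K$ be its off-diagonal block, so $CK=KC'$. Put $p_v=K_{v,v+2}$, $d_v=K_{vv}$ and $m_v=K_{v+2,v}$. The entries $(v,v+3)$ and $(v+3,v)$ give
$$c_vp_{v+1}=c'_{v+2}p_v,\qquad c_{v+2}m_v=c'_vm_{v+1}.\tag{10}$$
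When $c_v=c'_v$, the entries $(v,v+1)$ and $(v+1,v)$ give
$$c_v(d_{v+1}-d_v)=c_{v-1}p_{v-1}-c'_{v+1}p_v=c'_{v-1}m_{v-1}-c_{v+1}m_v.\tag{11}$$

By (10), $p_0=2p_1$ and $m_0=m_1$. Then (11) at $v=1$ gives $3p_1=0$, so $p\equiv0$. Next, (10) gives $m_3=2m_4$, and (11) at $v=4$ gives $3m_4=0$. So $m\equiv0$.

A diagonal block satisfies the same equations with $c'=c$, and has $d=0$ by antisymmetry. Then (10) gives $p_v=\alpha c_vc_{v+1}$, and (11) gives $\alpha(c_{v-1}^2-c_{v+1}^2)=0$ for all $v$. So $\alpha=0$. The block for $C'$ is treated in the same way.

Thus no charge has range 3.

Finally, the inner legs of $r^{k-2}\xi_j$ are commutators, hence traceless. So a charge of range $k$ contains a string acting on all $k$ sites. This proves the last assertion of (a). ∎

### 8.2 A chain with a charge of range 3 and none longer

We start from a chain that is non-integrable by Theorem 1 and spread its $U(1)$ charge over three sites.

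Let each site carry a spin qubit and a flavour qubit. Put
$$h=(X\otimes X+Y\otimes Y)\,G,$$
where $X,Y$ act on the spins and $G|ff'\rangle=(1+\delta_{ff'})|f'f\rangle$ acts on the flavours. This density is Hermitian and colour-conserving, with four colours and a connected hopping graph.

The numbers $\tau_{ab}$ take both values 4 and 16. By Theorem 1, every charge has range at most 2. One such charge is $\sum_vZ_v$.

Group the sites into cells $\{8j,\dots,8j+7\}$. For each $j$, consider the spins at
$$u=8j-2,\qquad v=8j+2,\qquad s=8j+4,\qquad w=8j+8 .$$
These quadruples partition the even sites. The site $u$ lies in cell $j-1$, the sites $v,s$ lie in cell $j$, and $w$ lies in cell $j+1$. Define $\theta$ by fixing $Z_u$ and $Z_w$ and setting
$$\begin{aligned}
X_v&\mapsto Z_uX_v,& Y_v&\mapsto Y_vZ_w,& X_u&\mapsto X_uY_vY_s,\\
X_s&\mapsto Z_uX_s,& Y_s&\mapsto Y_sZ_w,& X_w&\mapsto X_wX_vX_s .
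\end{aligned}$$
The images are Hermitian and satisfy the same Pauli relations as the originals. So $\theta$ is conjugation by a unitary on each quadruple. It acts trivially on all other qubits.

Each term $XXG$ or $YYG$ of $H$ contains exactly one even site, and its image lies in two adjacent cells. So $\theta(H)$ is a Hermitian, translation-invariant, nearest-neighbour chain of cells. Its charges are the images of the charges of $H$.

An operator on two adjacent sites has its image in three adjacent cells. So $\theta(H)$ has no charge of range greater than 3. On the other hand, $\theta(\sum Z_v)$ contains $Z_u(Z_v+Z_s)Z_w$, and so has range exactly 3. ∎

**Scope.** We do not claim injectivity for the chain in (b). Whether an injective Hermitian chain can have a charge of range 3 but only finitely many charges remains open. Theorem 1 does not cover densities with one-way hopping that are not Markov.
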